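\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\mathbb D}\def\K{\mathbb K}
\def\A{\mathcal A}\def\F{\mathcal F}\def\I{\mathcal I}\def\HH{\mathcal H}
\def\RR{\mathcal R}\def\NN{\mathcal N}\def\bH{\mathbf H}\def\kk{\Bbbk}
\def\m{\mathfrak m}\def\Phys{\operatorname{PhysSol}}

\begin{document}
\title[Superintegrable systems and algebraic families]
{Symmetries of superintegrable systems and algebraic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the description of the hydrogen atom by algebraic families to
Schr\"odinger operators whose hidden symmetries have arbitrary order and form
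no Lie algebra. The results hold for every superintegrable operator on a
surface, and in all dimensions under a condition on principal symbols. We prove
that hidden symmetry accounts for degeneracy up to a bounded ambiguity: on every
eigenspace, and on almost every fiber of the continuous spectrum, the dimension
of the commutant of the symmetry algebra is bounded explicitly by the orders of
the symmetries. Outside finitely many energies, the physical states are Jantzen
quotients of one algebraic family. All eigenvalues of sufficiently large finite
multiplicity are reducibility points of this family and are algebraic over its
field of definition. The Green function, and the boundary conditions that
respect the symmetries, are governed by finitely many Weyl functions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Pauli, Fock and Bargmann explained the degeneracy of the hydrogen atom by
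showing that each energy level is one irreducible representation of a hidden
symmetry \cite{Pau,Foc,Bar}. Since Jauch and Hill \cite{JH}, it has been a
guiding principle that other degeneracies should have a similar explanation.
The natural setting for the principle is that of \emph{maximally
superintegrable} systems, in which a Schr\"odinger operator in $n$ dimensions
belongs to a set of $2n-1$ independent differential operators commuting with it
\cite{MPW}. These operators can have any order, and they rarely span a Lie
algebra.

For the planar hydrogen atom, Subag assembled the representations at all
energies into an algebraic family, in the sense of \cite{BHSa,BHSb}. He showed
that the bound state energies are the reducibility points of the family and that
the physical states are its Jantzen quotients \cite{Sub}. Higson and Subag
treated three dimensions and related the construction to Kodaira's spectral
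theory \cite{HS}. Bernstein and Subag have since given intrinsic descriptions of
the symmetry family and of the boundary conditions \cite{BSa,BSb}.

For other superintegrable systems the principle has been tested one model at a
time. Daskaloyannis computed spectra from representations of quadratic algebras
\cite{Das}, and Iliev proved irreducibility for the generic system on the sphere
\cite{Ili}. With symmetries of higher order, one energy level may need several
irreducible representations, as Marquette and Quesne found \cite{MQ}; see also
\cite{Mar,MP}. We know of no published theorem that limits this phenomenon in
general, or that covers the continuous spectrum.

Our aim is to prove such a theorem and to show that algebraic families and
Jantzen quotients are a general feature of superintegrability. We now describe
the setting.

Let $M$ be a connected smooth Riemannian manifold of dimension $n\geq2$, not
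necessarily complete, and let
\[H=-\Delta+V,\qquad V\in C^\infty(M,\R).\]
Singularities of the potential are removed from $M$. A \emph{realization} of $H$
is a self-adjoint extension $\bH$ of $H|_{C_c^\infty(M)}$. We write $\A(\bH)$
for the algebra of differential operators that commute with $H$ and with the
spectral projections of $\bH$ (Section \ref{sec:sym}). If $M$ is complete and
$V$ is bounded below, this is the whole centralizer of $H$. We write $\sigma_P$
for the principal symbol of $P$ and $h(x,\xi)=|\xi|^2$, both extended
polynomially to complex covectors. Our results apply in each of two cases.

\begin{enumerate}
\item[(A)] \emph{Superintegrable operators on surfaces.} Here $n=2$ and
$\A=\A(\bH)$. We assume only that $\A$ contains operators $P,Q$, of orders
$a,b$, such that the monomials $P^iQ^jH^k$ are linearly independent. Put
\[N=4(4ab+1)^2.\]
\item[(B)] \emph{Separating symmetries in any dimension.} Here
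$\A\subset\A(\bH)$ is a unital $*$-subalgebra containing $H$ and operators
$P_1,\dots,P_l$ of orders between $1$ and $m$. We assume that for some pair of
points $x,y\in M$ the equations
\begin{equation}\label{eq:sep}
h(x,\xi)=h(y,\eta)=0,\qquad
\sigma_{P_i}(x,\xi)=\sigma_{P_i}(y,\eta)\quad(1\le i\le l)
\end{equation}
have no complex solution other than $\xi=\eta=0$. We then call the $P_i$
\emph{separating}. Put
\[N=4m^{2n-2}.\]
\end{enumerate}
We assume neither analyticity nor separation of variables. In Section
\ref{sec:ex} we check, in every dimension, that the standard symmetries are
separating for the hydrogen atom, the Smorodinsky--Winternitz system, the
Calogero--Moser systems in a harmonic or Coulomb field, and all sums of
one-dimensional operators with commensurable ladder operators.

The distributions supported at a point $y\in M$ form an $\A$-module $\F_y$. It
is free over $\C[E]$, where $E$ acts as $H$, so it is an algebraic family of
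modules over the energy line. Our basic result concerns the intertwining
operators from $\F_y$ to the $\sigma$-twisted dual of $\F_x$. They are the
linear functionals on a $\C[E]$-module $\I_{x,y}$ (Section \ref{sec:fam}).

\medskip\noindent\textbf{Theorem \ref{th:fin}.} \emph{In cases {\rm(A)} and
{\rm(B)} there are points $x\ne y$ and a nonzero polynomial $d(E)$ such that
$\I_{x,y}[1/d]$ is free of rank $r\le N$. Moreover, for every real $e$ there
are points $x',y'$ such that the fiber $\I_{x',y'}|_e$ has dimension at most
$N$.}\medskip

Write $L^2(M)=\int^\oplus\HH_e\,d\mu(e)$ for the spectral decomposition of
$\bH$. The algebra $\A$ acts on almost every $\HH_e$, and in particular on every
eigenspace. Our main theorem bounds the degeneracy that this action leaves
unexplained.

\medskip\noindent\textbf{Theorem \ref{th:deg}.} \emph{For every eigenvalue $e$,
and for $\mu$-almost every $e$, the space $\HH_e$ is a finite orthogonal sum of
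irreducible representations of $\A$. Their multiplicities $m_i$ satisfy
$\sum_i m_i^2\le N$.}\medskip

The next two theorems are the general counterparts of the results of
\cite{Sub} on Jantzen quotients and reducibility points.

\medskip\noindent\textbf{Theorem \ref{th:jan}.} \emph{For $\mu$-almost every
$e$ with $d(e)\neq0$, the space $\HH_e$ is the completion of an infinitesimally
unitary Jantzen quotient of $\F_y|_e$.}

\medskip\noindent\textbf{Theorem \ref{th:alg}.} \emph{Let $\K$ be the field
generated by the Taylor coefficients at $x$ and $y$ of $H$, of the symmetries
named in {\rm(A)} or {\rm(B)}, and of their adjoints. There is an integer $s_0$
such that every eigenvalue of finite multiplicity greater than $s_0$ is a
reducibility point of $\F_y$ and is algebraic over $\K$.}\medskip

Finally, the spectral problem has the finiteness properties that Weyl,
Titchmarsh and Kodaira found for ordinary differential operators \cite{Kod}.

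\medskip\noindent\textbf{Theorem \ref{th:kod}.} \emph{Every derivative of the
Green function of $\bH$ at $(x,y)$ is a linear combination of $r$ scalar
functions $w_1(E),\dots,w_r(E)$, with coefficients that are rational in $E$ and
independent of the realization. A realization that admits the symmetries $\A$
is determined by the values of the $w_j$ at one non-real energy.}\medskip

The method is borrowed from harmonic analysis on groups. There, following
Harish-Chandra, one bounds multiplicities by showing that invariant kernels
satisfy a holonomic system. The closest instance is the proof by Aizenbud,
Gourevitch and Minchenko \cite{AGM} of multiplicity bounds of Kobayashi and
Oshima \cite{KO}; see also \cite{Kit}. Hostler's closed formula for the Coulomb
Green function \cite{Hos} is an explicit forerunner of Theorem \ref{th:kod}.
Since we have no group, we work at a pair of distinct points and use unique
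continuation. On a surface, a counting argument supplies the symmetries that are
needed at each energy.

Our results fall short of the picture for hydrogen in some respects. In
particular, for $n\geq3$ we need more than a count of independent symmetries.
These limitations are set out in Section \ref{sec:disc}.

\section{Symmetry algebras and algebraic families}

This section introduces the symmetry algebra, the family of modules attached to
a point, and the link between that family and the spectral decomposition. We
write $\D$ for the algebra of differential operators on $M$ with smooth complex
coefficients, and $P^*$ for the formal adjoint. Symbols are formed by replacing
$\partial$ with $\xi$. Sesquilinear forms are linear in the first variable.

\subsection{The symmetries of a realization}\label{sec:sym}

A \emph{symmetry algebra} is a unital $*$-subalgebra $\A\subset\D$ that contains
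$H$ in its center. It is an algebra over $\C[E]$, with $E=H$. The principal
symbol of an element of $\A$ is a Killing tensor. Killing tensors of a given
degree form a finite-dimensional space and are determined by their germs at one
point. Hence $\A$ has countable dimension, and its restriction to any nonempty
open set is injective.

For a realization $\bH$, let $\A(\bH)$ be the set of $P\in\D$ that commute with
$H$ and satisfy
\begin{equation}\label{eq:comp}
\langle f(\bH)Pu,v\rangle=\langle f(\bH)u,P^*v\rangle
\end{equation}
for all $u,v\in C_c^\infty(M)$ and all bounded Borel functions $f$. This is a
symmetry algebra, because differential operators preserve $C_c^\infty(M)$.

\begin{lemma}\label{lem:sat}
If $e\in\R$, $P\in\D$ and $P(H-e)\in\A(\bH)$, then $P\in\A(\bH)$.
\end{lemma}
\begin{proof}
We have $[H,P](H-e)=0$, and taking symbols gives $[H,P]=0$. The difference of
the two sides of \eqref{eq:comp} equals $\int f\,d\nu$ for a finite complex
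measure $\nu$ on $\R$. The hypothesis gives $(E-e)\nu=0$, so $\nu$ is supported
at $e$. Taking $f=1$ shows that its total mass is zero. Thus $\nu=0$.
\end{proof}

\begin{example}\label{ex:complete}
Let $M$ be complete and $V\geq c$. Then $H$ is essentially self-adjoint, and for
$u\in C_c^\infty(M)$ the function $\cos(t\sqrt{\bH-c})u$ is the unique solution
of the wave equation with Cauchy data $(u,0)$; it is compactly supported at each
time \cite{Che}. If $P$ commutes with $H$, uniqueness gives \eqref{eq:comp} for
$f(E)=\cos(t\sqrt{E-c})$. These functions determine a measure on $[c,\infty)$.
So $\A(\bH)$ is the whole centralizer of $H$.
\end{example}

\begin{example}\label{ex:hyd}
Let $\bH$ be the Friedrichs extension of $-\Delta-\kappa/|x|$ on
$\R^n\setminus\{0\}$. The rotations $L_{jk}=x_j\partial_k-x_k\partial_j$ belong
to $\A(\bH)$. We check that the same holds for the Runge--Lenz operators
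\[A_j=\sum_kL_{jk}\partial_k-\frac{n-1}{2}\partial_j+\frac{\kappa x_j}{2|x|}.\]
Let $E\notin\R$, and let $u\in C_c^\infty$ involve finitely many spherical
harmonics. Among functions involving finitely many harmonics,
$\psi=(\bH-E)^{-1}u$ is the only solution of $(H-E)\psi=u$ that is bounded near
$0$ and decays exponentially. Near $0$ it is a finite sum of harmonic
polynomials times entire functions of $|x|$. The $L_{jk}$ act only on the
angular variables, so $A_j\psi$ is bounded near $0$. It also decays
exponentially, and hence $A_j\psi=(\bH-E)^{-1}A_ju$. By density, \eqref{eq:comp}
holds for resolvents, and therefore for all $f$.
\end{example}

\subsection{The family attached to a point}\label{sec:fam}

Let $\A$ be a symmetry algebra, and let $\m_y$ be the ideal of functions that
vanish at $y$. The space of distributions supported at $y$ is
\[\F_y=\D\delta_y\simeq\D/\D\m_y.\]
We filter it by order. Its associated graded space is the polynomial ring
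$\C[\eta]$ on $T_y^*M$, and $P\in\D$ acts there by multiplication by
$\sigma_P(y,\eta)$. Since $\C[\eta]$ is graded free over $\C[h]$, the module
$\F_y$ is free over $\C[E]$. Its fiber at $e\in\C$ is
$\F_y|_e=\F_y/(E-e)\F_y$, which is infinite-dimensional.

An \emph{intertwining operator} from $\F_y$ to the $\sigma$-twisted dual of
$\F_x$ is a sesquilinear form $\psi$ on $\F_y\times\F_x$, with values in $\C[E]$
or in a localization of it, such that
\[\psi(Pu,v)=\psi(u,P^*v)\quad(P\in\A),\qquad \psi(Hu,v)=E\,\psi(u,v).\]
This is the notion used in \cite{BHSb,Sub}, except that we take the full dual,
since there is no compact group here. Such forms are the $\C[E]$-linear
functionals on
\[\I_{x,y}=\overline{\F}_x\otimes_\A\F_y,\]
where $P$ acts on the conjugate space $\overline\F_x$ from the right, through
$P^*$.

We regard $v\in\overline\F_x$ as the functional
$\varphi\mapsto\langle\varphi,v\rangle$. It has the form
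$\varphi\mapsto(S\varphi)(x)$ with $S\in\D$, and the right action of $P$
replaces $S$ by $SP$. Thus $\overline\F_x\simeq\D/\m_x\D$. The associated graded
space is $\C[\xi]$, and $P$ acts on it by $\sigma_P(x,\xi)$.

\subsection{Invariant forms}

Let $U\ni y$ and $U'\ni x$ be connected open sets. An \emph{invariant form of
energy} $e\in\C$ is a separately continuous sesquilinear form $B$ on
$C_c^\infty(U)\times C_c^\infty(U')$ such that
\[B(Pu,v)=B(u,P^*v)\quad(P\in\A),\qquad B(Hu,v)=eB(u,v).\]
Its Schwartz kernel $K$ on $U'\times U$ solves $(H-e)K=0$ in each variable. The
sum of these two equations is elliptic, so $K$ is smooth. Therefore $B$ extends
to compactly supported distributions, with the same invariance, and defines a
linear functional on $\I_{x,y}|_e$.

\begin{lemma}\label{lem:uc}
An invariant form of energy $e$ is determined by the functional that it defines
on $\I_{x,y}|_e$.
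\end{lemma}
\begin{proof}
We use Aronszajn's theorem \cite{Aro}: a solution of $(H-e)\varphi=0$ on a
connected open set is zero if it vanishes to infinite order at a point. Suppose
that the functional is zero, so that all derivatives of $K$ vanish at $(x,y)$.
For each multi-index $\beta$, the solution $\partial_y^\beta K(\cdot,y)$
vanishes to infinite order at $x$, and so vanishes on $U'$. Then for each
$x'\in U'$ the solution $K(x',\cdot)$ vanishes to infinite order at $y$. Hence
$K=0$.
\end{proof}

\subsection{The physical solutions}\label{sec:phys}

Let $\A\subset\A(\bH)$. By the Gelfand--Kostyuchenko theorem
\cite[Sec.~1]{Ber}, for almost every $e$ there is a continuous map
$\pi_e\colon C_c^\infty(M)\to\HH_e$ with dense image, such that
\[\langle f(\bH)u,v\rangle=\int f(e)B_e(u,v)\,d\mu(e),\qquad
B_e(u,v)=\langle\pi_eu,\pi_ev\rangle.\]
Apply \eqref{eq:comp} to a countable basis of $\A$ and a countable dense set of
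test functions. It follows that, outside one null set, $B_e$ is an invariant
form of energy $e$ on $M\times M$. We call the remaining $e$ the \emph{physical
energies}. Eigenvalues are atoms of $\mu$, so they are physical energies, and
for them $\HH_e$ is the eigenspace.

If $\pi_eu=0$, then $\|\pi_ePu\|^2=B_e(u,P^*Pu)=0$. So the formula
$P\pi_eu=\pi_ePu$ defines a $*$-representation of $\A$ on a dense subspace of
$\HH_e$, by closable operators. Its \emph{commutant} is the von Neumann algebra
of bounded operators $T$ such that $T$ and $T^*$ commute with all the closures.
We call a representation \emph{irreducible} if its commutant is $\C$. For a
finite-dimensional eigenspace this is the usual notion.

Because $B_e$ has a smooth kernel, $\pi_e$ extends by continuity to compactly
supported distributions. Each $\varphi\in\HH_e$ is then determined by the
function $x'\mapsto\langle\varphi,\pi_e\delta_{x'}\rangle$, which solves the
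Schr\"odinger equation at energy $e$. Put
\[\Phys(e)=\pi_e(\F_y).\]

\begin{lemma}\label{lem:dense}
The $\A$-module $\Phys(e)$ is dense in $\HH_e$. For any $x\in M$, it is the
quotient of $\F_y|_e$ by $\{u: B_e(u,\F_x)=0\}$.
\end{lemma}
\begin{proof}
A vector orthogonal to $\pi_e(\F_y)$ is a solution that vanishes to infinite
order at $y$, so it is zero. For the same reason $\pi_e(\F_x)$ is dense. Hence
$\pi_eu=0$ if and only if $B_e(u,\F_x)=0$.
\end{proof}

\section{Hidden symmetries and finiteness of intertwining operators}

In this section we prove that the intertwining operators have finite rank. We
first give a criterion in terms of symbols. We then verify it for all
superintegrable operators on surfaces, and for the main examples in higher
dimensions.

\subsection{A criterion}

At a fixed energy, a symmetry may act as an operator of lower order. To make use
of this, let $\kk$ be either $\C[E]$ or $\C[E]/(E-e)$ with $e$ real. For an open
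set $U$ put $\D_\kk=\D(U)\otimes_\C\kk$. In this algebra $E$ is a central scalar
of order zero, and $E^*=E$.

Suppose that $P\in\A$ satisfies, on $U$,
\begin{equation}\label{eq:red}
P=R+S(H-E),\qquad R,S\in\D_\kk,\quad \operatorname{ord}R\le j,
\end{equation}
with $j\geq1$. We call the symbol of order $j$ of $R$ a \emph{reduced symbol} of
$P$ over $\kk$, of degree $j$. Taking the commutator with $H$ gives
\begin{equation}\label{eq:comm}
[H,R]+[H,S](H-E)=0.
\end{equation}
The first term has order at most $j+1$, so $[H,S]$ has order at most $j-1$.
Therefore $R'=R-[H,S]$ has the same symbol of order $j$ as $R$, and
\begin{equation}\label{eq:left}
P=R'+(H-E)S,\qquad P^*=(R')^*+S^*(H-E).
\end{equation}

\begin{proposition}\label{prop:crit}
Let $x,y\in U$, and let $\sigma_1,\dots,\sigma_l$ be reduced symbols over $\kk$
of elements of $\A$, with degrees between $1$ and $m$. Suppose that at a point
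$E=e_0$ of $\operatorname{Spec}\kk$ the equations
\[h(x,\xi)=h(y,\eta)=0,\qquad\sigma_i(x,\xi)=\sigma_i(y,\eta)\quad(1\le i\le l)\]
have only the zero solution. Then $\dim\I_{x,y}|_{e_0}\le4m^{2n-2}$. If
$\kk=\C[E]$, then $\I_{x,y}[1/d]$ is free of rank at most $4m^{2n-2}$ for some
nonzero polynomial $d$.
\end{proposition}
\begin{proof}
Consider the surjection
\[\overline\F_x\otimes_\C\F_y\otimes_\C\kk\longrightarrow
\I_{x,y}\otimes_{\C[E]}\kk.\]
Its kernel contains all the elements $v(H-E)\otimes u$ and $v\otimes(H-E)u$. By
\eqref{eq:red} and \eqref{eq:left} it also contains
$vR_i\otimes u-v\otimes R_i'u$, where $R_i$ and $R_i'$ have symbol $\sigma_i$.
Filter by total order. The associated graded module of the target is then a
quotient of the graded ring
\[G=\kk[\xi,\eta]\big/\big(h(x,\xi),\,h(y,\eta),\,
\sigma_i(x,\xi)-\sigma_i(y,\eta)\big).\]
The same is true after specializing to $E=e_0$.

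The two quadrics define a complete intersection cone of dimension $2n-2$ and
degree $4$. At $E=e_0$, the forms of degree $m$ in the ideal generated by the
remaining equations have no common zero on this cone except the origin. So
$2n-2$ general such forms, together with the quadrics, make a regular sequence.
B\'ezout's theorem gives $\dim G|_{e_0}\le4m^{2n-2}$, which proves the first
claim.

Now let $\kk=\C[E]$. For large $k$ the homogeneous part $G_k$ is a finitely
generated $\C[E]$-module whose fiber at $e_0$ is zero. So it is annihilated by a
polynomial $d_1$ with $d_1(e_0)\ne0$. Then $d_1$ annihilates all higher
homogeneous parts too. Thus $G[1/d_1]$ is finitely generated over
$\C[E][1/d_1]$, and by induction on the order so is $\I_{x,y}[1/d_1]$. Its rank
is at most the dimension of its fiber at $e_0$. Inverting one more polynomial
removes its torsion.
\end{proof}

\subsection{Superintegrable operators on surfaces}

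Assume (A). Let $U$ be a disc with an isothermal coordinate $z$, so that
$H=-\lambda\partial\bar\partial+V$ with $\lambda>0$. Let $\RR$ be the span over
$C^\infty(U)$ of $1$ and the powers of $\partial$ and of $\bar\partial$. Let
$\RR_j$ be its part of order at most $j$. Division by $H$ gives
$\D(U)=\bigoplus_k\RR H^k$, and hence
\[\D_\kk/\D_\kk(H-E)\simeq\RR\otimes\kk.\]
We call the image of an operator its \emph{normal form}. Passing to the normal
form does not increase the order. For $\kk=\C[E]$ it identifies $\D(U)$ with
$\RR[E]$, and turns right multiplication by $H$ into multiplication by $E$.

\begin{lemma}\label{lem:hol}
Let $R$ be the normal form of an element of $\A$. If $R$ has order zero, then
$R\in\kk$. If $R=f\partial^j+g\bar\partial^j+(\text{lower order})$ with
$j\geq1$, then $f$ is holomorphic and $g$ is antiholomorphic.
\end{lemma}
\begin{proof}
By \eqref{eq:comm}, the symbol of order $j+1$ of $[H,R]$ is divisible by $h$,
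that is, by the symbol of $\partial\bar\partial$. The coefficients of
$\partial^{j+1}$ and $\bar\partial^{j+1}$ in $[H,R]$ are
$-\lambda\bar\partial f$ and $-\lambda\partial g$, so both vanish. For $j=0$ the
same argument gives $\partial R=\bar\partial R=0$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $e\in\R$ and $T\in\A$. If $T=S(H-e)$ on $U$, then $S$ extends to an element
of $\A$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:hol}, on any isothermal disc the normal form of $T$ over
$\C[E]/(E-e)$ is either zero, or nonzero on every open subset. It is zero on
$U$ and $M$ is connected, so it is zero on every such disc. The local quotients
of $T$ by $H-e$ are unique, and so they glue. Now apply Lemma \ref{lem:sat}.
\end{proof}

\begin{proposition}\label{prop:surf}
In case {\rm(A)}, for each choice of $\kk$, the hypothesis of Proposition
\ref{prop:crit} holds with $m=4ab+1$ for suitable $x\neq y$ in $U$. For
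$\kk=\C[E]$ it holds already in the algebra generated by $H,P,Q,P^*,Q^*$.
\end{proposition}
\begin{proof}
Let $W_j\subset\RR_j\otimes\kk$ be the $\kk$-module of those normal forms of
elements of $\A$ that have order at most $j$. Let $\rho$ be the number of pairs
$(i,k)$ of nonnegative integers with $ai+bk\le m$. The unit squares based at
these pairs cover a triangle of area $m^2/2ab$. Hence
\[\rho\geq\frac{m^2}{2ab}=2m+\frac m{2ab}>2m+1.\]

We claim that $W_m$ has rank at least $\rho$. The $\rho$ operators $P^iQ^k$ have
order at most $m$ and are independent over $\C[H]$, on $M$ and hence on $U$.
This proves the claim for $\kk=\C[E]$.

For $\kk=\C[E]/(E-e)$, choose a finite-dimensional subspace $X\subset\RR_m$ such
that these operators lie in $X[E]$. Let $\Gamma$ be their $\C[E]$-span, and put
\[\Gamma'=\{w\in X[E]:(E-e)^kw\in\Gamma\text{ for some }k\}.\]
This is a free module of rank $\rho$, and $\Gamma'/(E-e)\Gamma'$ embeds in $X$.
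By repeated use of Lemma \ref{lem:div}, every element of $\Gamma'$ is the
restriction of an element of $\A$. This proves the claim.

Since $W_0$ has rank one, some quotient $W_j/W_{j-1}$ with $1\le j\le m$ has
rank at least three. The leading coefficients $(f,g)$ determine an element of
this quotient. So either the coefficients $f$ or the coefficients $g$ span a
module of rank at least two. By \eqref{eq:left}, taking adjoints replaces
$(f,g)$ by $(-1)^j(\bar g,\bar f)$. We can therefore find $T_1,T_2\in\A$ whose
normal forms have order $j$ and leading coefficients $(f_1,g_1)$, $(f_2,g_2)$,
with $f_1$ and $f_2$ independent over $\kk$.

If $\kk=\C[E]$, choose a real $e_0$ at which $f_1,f_2$ remain independent over
$\C$. Otherwise take $e_0=e$. Set $E=e_0$.

The complex null covectors at a point of $U$ form two lines, spanned by $dz$ and
$d\bar z$. On these two covectors, the reduced symbols of the four operators
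$T_1$, $T_2$, $(-1)^jT_1^*$, $(-1)^jT_2^*$ take the values
\[\Phi_+=(f_1,f_2,\bar g_1,\bar g_2),\qquad
\Phi_-=(g_1,g_2,\bar f_1,\bar f_2).\]
The map $\Phi_+\colon U\to\C^4$ is holomorphic, $\Phi_-$ is antiholomorphic, and
neither takes its values in a single line. So under either map the preimage of a
line through the origin is discrete.

Choose $y$, outside a discrete set, with $\Phi_\pm(y)\neq0$. Then choose
$x\neq y$, outside another discrete set, so that $\Phi_\varepsilon(x)$ and
$\Phi_{\varepsilon'}(y)$ are linearly independent for all four pairs of signs. A
solution of the equations in Proposition \ref{prop:crit} gives a relation
$s^j\Phi_\varepsilon(x)=t^j\Phi_{\varepsilon'}(y)$, where $s$ and $t$ are the
coordinates of $\xi$ and $\eta$ on their null lines. Hence $s=t=0$.

For $\kk=\C[E]$ we did not use Lemma \ref{lem:div}, so the argument applies to
any symmetry algebra that contains $P$ and $Q$.
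\end{proof}

\subsection{The finiteness theorem}

Let $\A_0\subset\A$ be the algebra generated by $H$, the symmetries named in (A)
or (B), and their adjoints.

\begin{theorem}\label{th:fin}
Assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item There are points $x\neq y$ and a nonzero polynomial $d$ such that
$\I_{x,y}[1/d]$ is free of rank $r\le N$. The same points work for $\A_0$ in
place of $\A$.
\item For every real $e$ there are points $x',y'$ with
$\dim\I_{x',y'}|_e\le N$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (A), combine Propositions \ref{prop:crit} and \ref{prop:surf}. In case
(B), apply Proposition \ref{prop:crit} with $\kk=\C[E]$, $R=P_i$ and $S=0$. The
symbols do not depend on $E$, so $e_0$ is arbitrary. The points in
\eqref{eq:sep} are distinct, since for $x=y$ any null covector $\xi=\eta$ would
be a solution.
\end{proof}

In part (1), the points may be given rational coordinates in any prescribed
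atlas. In case (A) only discrete sets were avoided, and in case (B) the
condition on $(x,y)$ is open.

\subsection{Separating symmetries in higher dimensions}\label{sec:ex}

Let $M$ be open in $\R^n$, and put $\ell_{jk}=x_j\xi_k-x_k\xi_j$. Consider the
two graded rings
\[\mathcal S_{\rm Euc}=\C[\xi_j,\ \ell_{jk}],\qquad
\mathcal S_{\rm Kep}=\C[h,\ \ell_{jk},\ x_jh-(x\cdot\xi)\xi_j].\]

\begin{proposition}\label{prop:ex}
Let $\mathcal S$ be one of these rings. If the symbols $\sigma_{P_i}$ belong to
$\mathcal S$, and $\mathcal S$ is integral over
$\C[h,\sigma_{P_1},\dots,\sigma_{P_l}]$, then the $P_i$ are separating.
\end{proposition}
\begin{proof}
Let $\NN$ be the variety of $(x,\xi)\in\C^{2n}$ with $x\cdot x\ne0$,
$\xi\cdot\xi=0$ and $\xi\neq0$. It has dimension $2n-1$. Let $\Phi$ be the map
on $\NN$ given by the generators of $\mathcal S$. It has no zeros, since
$x\wedge\xi\neq0$ on $\NN$.

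We split $\NN$ into pieces $\NN_1,\NN_2$ such that $\dim\NN_k\le2n-k$ and the
fibers of $\Phi$ on $\NN_k$ have dimension at most $k$. In the Euclidean case
$\Phi$ determines $\xi$, and determines $x$ modulo $\xi$. So we take
$\NN_1=\NN$. In the Kepler case $x\wedge\xi$ determines a plane, which is not
totally null and so contains at most two null lines. Given the line of $\xi$,
the remaining freedom is $(x,\xi)\mapsto(x/c+s\xi,c\xi)$. This multiplies
$(x\cdot\xi)\xi$ by $c$. So we take $\NN_2=\{x\cdot\xi=0\}$ and let $\NN_1$ be
its complement.

By integrality, $\Psi=(\sigma_{P_1},\dots,\sigma_{P_l})$ has no zeros on $\NN$,
and each of its fibers is a finite union of fibers of $\Phi$. Consider the pairs
in $\NN_k\times\NN_{k'}$ with equal values of $\Psi$. By projecting to the
factor with the larger index, we see that they form a set of dimension at most
\[2n-\max(k,k')+\min(k,k')\le2n.\]
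Scaling $\xi$ and $\eta$ together preserves this set and fixes $(x,y)$. So its
image in the $(x,y)$-space has dimension less than $2n$. We can therefore choose
nonzero $x,y\in M$ outside all these images, and then \eqref{eq:sep} has only
the zero solution.
\end{proof}

\begin{example}
The proposition applies to the following systems.
\begin{enumerate}
\item The hydrogen atom, whose symbols generate $\mathcal S_{\rm Kep}$.
\item The potential $\omega^2|x|^2+\sum c_jx_j^{-2}$ of Smorodinsky and
Winternitz, which has symmetries with symbols $\xi_j^2$ and $\ell_{jk}^2$.
\item The rational Calogero--Moser system of a finite reflection group $W$, in a
harmonic or a Coulomb field. Dunkl operators give symmetries whose symbols are
the $W$-invariants in $\C[\xi_j\xi_k,\ell_{jk}]$ or in $\mathcal S_{\rm Kep}$,
respectively \cite{FH15,FH22}. A ring is integral over its invariants under a
finite group.
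\end{enumerate}
Thus (B) holds for every realization that admits these symmetries. For hydrogen,
Example \ref{ex:hyd} shows that the usual realization does.
\end{example}

\begin{example}
Let $H=\sum H_j$, with $H_j=-\partial_j^2+V_j(x_j)$. Suppose that each $H_j$ has
a nonzero differential ladder operator $a_j$, and that the steps are real,
nonzero and commensurable. After taking powers and adjoints, we may assume that
$[H_j,a_j]=\omega a_j$ with one $\omega\ne0$. Compare the two highest orders in
this identity. After normalizing, taking real parts and translating, we get
\[a_j=\partial_j^{k_j}-\tfrac\omega2x_j\partial_j^{k_j-1}+\cdots.\]
The symmetry $(-1)^{k_j}a_ia_j^*-(-1)^{k_i}a_i^*a_j$ then has principal symbol
$-\omega\,\ell_{ij}\,\xi_i^{k_i-1}\xi_j^{k_j-1}$.

These operators and the $H_j$ are separating. Indeed, \eqref{eq:sep} gives
$\eta_j=\pm\xi_j$. If $J$ is the set of indices with $\xi_j\neq0$, it also gives
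$\ell_{ij}(y,\eta)=\pm\ell_{ij}(x,\xi)$ for $i,j\in J$. For nonempty $J$ there
are at most $n+|J|-1$ parameters for $(x,\xi)$, and then at most $n-|J|+1$ for
$y$. The total is $2n$, and we conclude by scaling as above.

If the $V_j$ are smooth and bounded below on $\R$, then (B) holds by Example
\ref{ex:complete}. This covers anisotropic oscillators with commensurable
frequencies, their extensions by exceptional Hermite polynomials, and the
nonsingular semibounded Painlev\'e IV potentials, in every dimension.
\end{example}

\section{The physical states and the spectrum}

We now deduce the spectral results. Throughout the section we assume (A) or (B),
and we fix $x$, $y$, $d$ and $r$ as in Theorem \ref{th:fin}. The intertwining
operators with values in $\C[E][1/d]$ form a free module of rank $r$. Let
$\psi_1,\dots,\psi_r$ be a basis. When $d(e)\neq0$, their values at $e$ form a
basis of the dual of $\I_{x,y}|_e$. The $\psi_j$ are determined by the Taylor
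series of the symmetries at $x$ and $y$, without reference to boundary
conditions.

\subsection{Degeneracy}

\begin{theorem}\label{th:deg}
For every physical energy $e$, the commutant of $\A$ on $\HH_e$ has dimension at
most $N$. Consequently
\[\HH_e\simeq\bigoplus_i\C^{m_i}\otimes\HH_{e,i},\qquad\sum_im_i^2\le N,\]
where the $\HH_{e,i}$ are pairwise inequivalent irreducible representations of
$\A$.
\end{theorem}
\begin{proof}
For $T$ in the commutant, put $B_T(u,v)=\langle T\pi_eu,\pi_ev\rangle$. Let
$\overline P$ be the closure of the action of $P\in\A$. Then
\[B_T(Pu,v)=\langle\overline PT\pi_eu,\pi_ev\rangle
=\langle T\pi_eu,\pi_eP^*v\rangle=B_T(u,P^*v).\]
Also $\pi_eHu=e\,\pi_eu$. So $B_T$ is an invariant form of energy $e$ on
$M\times M$. It determines $T$, because $\pi_e$ has dense image. By Lemma
\ref{lem:uc}, the commutant embeds in the dual of $\I_{x',y'}|_e$ for any two
points $x',y'$. Part (2) of Theorem \ref{th:fin} now bounds its dimension.

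A finite-dimensional von Neumann algebra has the form $\bigoplus M_{m_i}(\C)$.
Its matrix units give the stated decomposition.
\end{proof}

\subsection{The Jantzen filtration}

Let $\psi$ be an intertwining operator that is regular at $e$, and let
$(\F_y)_e$ be the localization of $\F_y$ at $e$. As in \cite{BHSb,Sub}, let
$\F_y|_e^k$ be the image in the fiber $\F_y|_e$ of
\[\{u\in(\F_y)_e:\ \psi(u,v)\text{ is divisible by }(E-e)^k
\text{ for all }v\in\F_x\}.\]
These submodules form the \emph{Jantzen filtration}, and the successive
quotients are the \emph{Jantzen quotients}. We call an $\A$-module
\emph{infinitesimally unitary} if it has an inner product for which $P^*$ is
adjoint to $P$.

\begin{theorem}\label{th:jan}
Let $e$ be a physical energy with $d(e)\neq0$. There are unique constants $t_j$
such that $\psi=\sum t_j\psi_j$ specializes at $e$ to $B_e$. For the Jantzen
filtration of $\psi$,
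\[\F_y|_e^0\big/\F_y|_e^1\simeq\Phys(e)\]
as $\A$-modules. In particular this quotient is infinitesimally unitary, and
$\HH_e$ is its completion.
\end{theorem}
\begin{proof}
The form $B_e$ is a functional on $\I_{x,y}|_e$, which gives the constants
$t_j$. By definition, $\F_y|^0_e$ is the whole fiber, and $\F_y|_e^1$ consists
of the $u$ with $B_e(u,\F_x)=0$. Now apply Lemma \ref{lem:dense}.
\end{proof}

\subsection{Reducibility points and bound states}

In this subsection we use $\A_0$ in place of $\A$, and choose $d$, $r$ and the
$\psi_j$ accordingly. Fix coordinates at $x$ and $y$. Let $\K\subset\C$ be the
countable field generated by the Taylor coefficients, at these points, of the
coefficients of the generators of $\A_0$.

A functional on $\I_{x,y}|_e$ is a pairing between $\F_y$ and $\overline\F_x$,
so it has a rank. For $s\geq1$, let $\Sigma_s$ be the set of $e\in\C$ at which
some such functional has rank exactly $s$. For $e\in\Sigma_s$, the
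infinite-dimensional fiber $\F_y|_e$ has a quotient of dimension $s$. So
$\Sigma_s$ consists of reducibility points.

\begin{theorem}\label{th:alg}
Every eigenvalue of $\bH$ of finite multiplicity $s$ belongs to $\Sigma_s$.
There is an integer $s_0$, depending only on $\A_0$, $x$ and $y$, such that for
$s>s_0$ the set $\Sigma_s$ is finite and its elements are algebraic over $\K$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dense}, the rank of $B_e$ on $\F_y\times\F_x$ is $\dim\HH_e$.
This proves the first statement.

Let $\Omega$ be an algebraic closure of $\C(E)$, and view the $\psi_j$ as
infinite matrices over $\Omega$. The vectors $t\in\Omega^r$ for which
$\sum t_j\psi_j$ has finite rank form a linear subspace. Let $s_0$ be the sum of
the ranks corresponding to a basis of this subspace. Then every finite rank that
occurs over $\Omega$ is at most $s_0$.

The set
\[Z_s=\Big\{(e,t)\in\C\times\C^r:\ d(e)\neq0,\
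\operatorname{rank}\sum t_j\psi_j(e)\le s\Big\}\]
is cut out by minors, so it is Zariski closed in $\{d\neq0\}\times\C^r$. Away
from the zeros of $d$, the set $\Sigma_s$ is the projection of
$Z_s\setminus Z_{s-1}$ to the line. If this projection is infinite, then
$Z_s\setminus Z_{s-1}$ dominates the line, and so it has an $\Omega$-point over
the generic point. This gives a combination of rank $s$ over $\Omega$, whence
$s\le s_0$. Thus $\Sigma_s$ is finite for $s>s_0$.

Use the monomials $\partial^\alpha$ as bases of $\D/\m_x\D$ and $\D/\D\m_y$. The
generators of $\A_0$ act in these bases by matrices with entries in $\K$. An
automorphism $\tau$ of $\C$ over $\K$ therefore carries a functional of rank $s$
at $e$ to a functional of rank $s$ at $\tau(e)$. So $\Sigma_s$ is stable under
all such $\tau$. A number that is transcendental over $\K$ has an infinite
orbit, so it cannot belong to a finite $\Sigma_s$.
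\end{proof}

For example, suppose that the coefficients of $H$ and of its symmetries are
algebraic functions defined over a countable field $\K_0$, such as the field
generated by the coupling constants. We may take for $x$ and $y$ general points
with rational coordinates. Then every eigenvalue of finite multiplicity greater
than $s_0$ is algebraic over $\K_0$, for every realization that admits the
symmetries.

\subsection{The Green function and boundary conditions}

We return to the algebra $\A$. For $E\notin\operatorname{Spec}(\bH)$, let $G_E$
be the Schwartz kernel of $(\bH-E)^{-1}$.

\begin{theorem}\label{th:kod}
There are rational functions $p^j_{\alpha\beta}\in\C[E][1/d]$ with the following
properties.
\begin{enumerate}
\item For each realization $\bH'$ with $\A\subset\A(\bH')$ there are unique
functions $w_1,\dots,w_r$, holomorphic away from $\operatorname{Spec}(\bH')$ and
the zeros of $d$, such that its Green function satisfies
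\[\partial_x^\alpha\partial_y^\beta G_E(x,y)
=\sum_{j=1}^rp^j_{\alpha\beta}(E)\,w_j(E)\qquad\text{for all }\alpha,\beta.\]
\item If $E_0\notin\R$ and $d(E_0)\neq0$, then the map
$\bH'\mapsto(w_j(E_0))_j\in\C^r$ is injective on the set of such realizations.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose disjoint connected neighborhoods $U$ of $y$ and $U'$ of $x$. On test
functions supported in these sets, $\langle(\bH'-E)^{-1}u,v\rangle$ is an
invariant form of energy $E$. This follows from \eqref{eq:comp} and from
$\langle u,v\rangle=0$. So its functional on $\I_{x,y}|_E$ equals
$\sum w_j(E)\psi_j(E)$ for unique numbers $w_j(E)$. Evaluating on derivatives of
delta functions gives the formula, with $p^j_{\alpha\beta}$ the corresponding
matrix entries of $\psi_j$.

Each $w_j(E)$ is the value of this functional on a fixed element of
$\I_{x,y}[1/d]$. It is therefore a finite combination of derivatives of $G_E$ at
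$(x,y)$, with coefficients in $\C[E][1/d]$. By interior elliptic estimates,
these derivatives are holomorphic in $E$. This proves (1).

The difference of the resolvents of two such realizations at $E_0$ is an
invariant form of energy $E_0$ on all of $M\times M$. If the numbers $w_j(E_0)$
agree, this form vanishes by Lemma \ref{lem:uc}. Then the realizations coincide.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Physical considerations}

For the systems considered here, the number of independent labels needed beyond
the hidden symmetry stays bounded over the whole spectrum. The splitting of
levels seen in \cite{MQ,Mar,MP} is therefore the worst that can happen.

Theorem \ref{th:kod} also bears on the origin of boundary conditions, a question
raised in \cite{BSa}. A potential that is singular along a hypersurface can have
infinite deficiency indices. Even then, at most $N$ complex numbers distinguish
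the boundary conditions that preserve the hidden symmetry.

\subsection{Limitations and open questions}

First, in dimension $n\geq3$, Theorem \ref{th:deg} is false if one assumes only
that $\A$ contains $2n-1$ independent operators. Let $H=-\Delta$ on $\R^n$, let
$\mathcal U$ be the algebra generated by the infinitesimal Euclidean motions,
and take
\[\A=\C[H]+L_{12}\,\mathcal U\,L_{12}.\]
This algebra has $2n-1$ independent symbols. But on
$\HH_e\simeq L^2(S^{n-1})$ it acts by scalars on the kernel of $L_{12}$, which
is infinite-dimensional. We have not decided whether the \emph{full} centralizer
of a maximally superintegrable operator on a complete manifold of dimension
$n\geq3$ always satisfies the conclusion of the theorem.

Second, for hydrogen the spectrum is exactly the set of energies with an
infinitesimally unitary Jantzen quotient \cite{Sub,HS}. We have proved only that
the physical states arise in this way. The converse fails in general: on the
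hyperbolic plane, the complementary series gives positive invariant forms at
energies below the spectrum.

Third, Theorem \ref{th:alg} says nothing about the arithmetic nature of
eigenvalues of multiplicity at most $s_0$. The integer $s_0$ is positive only
when finite-dimensional quotients occur at all but finitely many energies, and
then their existence cannot single out an eigenvalue. It would be interesting to
know whether such eigenvalues can be transcendental over $\K$, and whether the
functions $w_j$ always continue meromorphically across the continuous spectrum.

\begin{thebibliography}{BHS20b}

\bibitem[AGM16]{AGM} A. Aizenbud, D. Gourevitch and A. Minchenko, Holonomicity
of relative characters and applications to multiplicity bounds for spherical
pairs, \emph{Selecta Math.} 22 (2016); arXiv:1501.01479.

\bibitem[Aro57]{Aro} N. Aronszajn, A unique continuation theorem for solutions
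of elliptic partial differential equations or inequalities of second order,
\emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem[Bar36]{Bar} V. Bargmann, Zur Theorie des Wasserstoffatoms,
\emph{Z. Phys.} 99 (1936), 576--582.

\bibitem[Ber88]{Ber} J. Bernstein, On the support of Plancherel measure,
\emph{J. Geom. Phys.} 5 (1988), 663--710.

\bibitem[BHS20a]{BHSa} J. Bernstein, N. Higson and E. Subag, Algebraic families
of Harish-Chandra pairs, \emph{IMRN} (2020); arXiv:1610.03435.

\bibitem[BHS20b]{BHSb} J. Bernstein, N. Higson and E. Subag, Contractions of
representations and algebraic families of Harish-Chandra modules, \emph{IMRN}
(2020); arXiv:1703.04028.

\bibitem[BS26a]{BSa} J. Bernstein and E. Subag, A new model for the quantum
mechanics of the hydrogen atom, arXiv:2603.14969.

\bibitem[BS26b]{BSb} J. Bernstein and E. Subag, The Cartan--Schr\"odinger family
of Lie algebras, arXiv:2612.00281.

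\bibitem[Che73]{Che} P. Chernoff, Essential self-adjointness of powers of
generators of hyperbolic equations, \emph{J. Funct. Anal.} 12 (1973), 401--414.

\bibitem[Das01]{Das} C. Daskaloyannis, Quadratic Poisson algebras of
two-dimensional classical superintegrable systems and quadratic associative
algebras of quantum superintegrable systems, \emph{J. Math. Phys.} 42 (2001).

\bibitem[FH15]{FH15} M. Feigin and T. Hakobyan, On Dunkl angular momenta
algebra, \emph{J. High Energy Phys.} (2015), no. 11, 107.

\bibitem[FH22]{FH22} M. Feigin and T. Hakobyan, Algebra of Dunkl
Laplace--Runge--Lenz vector, \emph{Lett. Math. Phys.} 112 (2022).

\bibitem[Foc35]{Foc} V. Fock, Zur Theorie des Wasserstoffatoms,
\emph{Z. Phys.} 98 (1935), 145--154.

\bibitem[Hos64]{Hos} L. Hostler, Coulomb Green's functions and the Furry
approximation, \emph{J. Math. Phys.} 5 (1964), 591--611.

\bibitem[HS22]{HS} N. Higson and E. Subag, Families of symmetries and the
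hydrogen atom, \emph{Adv. Math.} 408 (2022); arXiv:1908.01905.

\bibitem[Ili17]{Ili} P. Iliev, Symmetry algebra for the generic superintegrable
system on the sphere, arXiv:1712.06422.

\bibitem[JH40]{JH} J. M. Jauch and E. L. Hill, On the problem of degeneracy in
quantum mechanics, \emph{Phys. Rev.} 57 (1940), 641--645.

\bibitem[Kit21]{Kit} M. Kitagawa, Uniformly bounded multiplicities, polynomial
identities and coisotropic actions, arXiv:2109.05555.

\bibitem[KO13]{KO} T. Kobayashi and T. Oshima, Finite multiplicity theorems for
induction and restriction, \emph{Adv. Math.} 248 (2013), 921--944.

\bibitem[Kod49]{Kod} K. Kodaira, The eigenvalue problem for ordinary
differential equations of the second order and Heisenberg's theory of
$S$-matrices, \emph{Amer. J. Math.} 71 (1949), 921--945.

\bibitem[Mar19]{Mar} I. Marquette, Higher order superintegrability, Painlev\'e
transcendents and representations of polynomial algebras, arXiv:1904.11844.

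\bibitem[MP26]{MP} I. Marquette and A. J. L. Parr, Generalized ladder operators
and construction of families of superintegrable systems with Painlev\'e VI,
arXiv:2611.17117.

\bibitem[MPW13]{MPW} W. Miller, Jr., S. Post and P. Winternitz, Classical and
quantum superintegrability with applications, \emph{J. Phys. A} 46 (2013),
423001.

\bibitem[MQ12]{MQ} I. Marquette and C. Quesne, New families of superintegrable
systems from Hermite and Laguerre exceptional orthogonal polynomials,
arXiv:1211.2957.

\bibitem[Pau26]{Pau} W. Pauli, \"Uber das Wasserstoffspektrum vom Standpunkt der
neuen Quantenmechanik, \emph{Z. Phys.} 36 (1926), 336--363.

\bibitem[Sub18]{Sub} E. Subag, Symmetries of the hydrogen atom and algebraic
families, \emph{J. Math. Phys.} 59 (2018); arXiv:1710.07744.

\end{thebibliography}
\end{document}
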